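\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{reduction}{Reduction Rule}
\newtheorem{branch}{Rule}

\newcommand{\E}{\mathbb{E}}
\newcommand{\hist}{\mathcal{H}}
\newcommand{\defproblem}[3]{%
  \begin{center}\fbox{\parbox{0.92\textwidth}{%
  #1\\[2pt]\textbf{Input:} #2\\[2pt]\textbf{Output:} #3}}
  \end{center}}

\title{Beating Exhaustive Search for (Vertex-Weighted) Directed Multicut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of \textsc{Directed Multicut} consists of an $n$-vertex directed graph and a list of terminal pairs $(s_i,t_i)$. The task is to delete as few nonterminal vertices as possible so that no $s_i$ can reach its partner $t_i$. The trivial $O^*(2^n)$ bound has been improved for undirected graphs and for \textsc{Directed Multiway Cut}, but the general problem has remained open. We give a randomized polynomial-space algorithm with running time $O^*(2^{n-\Omega(n^{1/3})})$, for any number of pairs and arbitrary positive vertex costs. It rests on a percolation inequality that holds in every directed graph.

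The algorithm lists all minimal multicuts, so there are at most $2^{n-\Omega(n^{1/3})}$ of them. We construct acyclic instances with $2^{n-O(n^{0.96})}$ minimal multicuts, so for listing, only the exponent $1/3$ can be improved. Finally, although subexponential algorithms have recently been announced for \textsc{3-SAT} and many graph problems, we show that \textsc{Directed Multicut} has no $2^{o(n)}$-time algorithm unless \textsc{Subgraph Isomorphism} on $N$-vertex graphs can be solved in $2^{o(N\log N)}$ time.
\end{abstract}

\section{Introduction}
A single flow computation separates one source from one sink at minimum cost. When several source--sink pairs must be separated at once, we arrive at \textsc{Multicut}, which is NP-hard in directed graphs already for two pairs~\cite{GVY}. We study exact algorithms for its most general vertex-deletion form: the graph is directed, the vertices have costs, and the number of pairs is unbounded.

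\defproblem{\textsc{Vertex-Weighted Directed Multicut}}
{A directed graph $G=(V,E)$, a set $T\subseteq V$ of terminals, pairs $(s_1,t_1),\dots,(s_l,t_l)\in T\times T$, costs $c:V\setminus T\to\mathbb{Q}_{>0}$, and a budget $k$.}
{Is there a set $S\subseteq V\setminus T$ of total cost at most $k$ such that, for every $i$, the graph $G-S$ has no path from $s_i$ to $t_i$?}

The case of unit costs is \textsc{Directed Multicut}. If every ordered pair of distinct terminals is listed, we get \textsc{Directed Multiway Cut}. If every arc comes with its reverse, we get \textsc{Undirected Multicut}. Let $n=|V|$ and $n_0=|V\setminus T|$. Exhaustive search solves all these problems in $O^*(2^{n_0})$ time.\footnote{The $O^*$-notation suppresses factors polynomial in the input length.}

Both special cases have faster algorithms. Lokshtanov, Saurabh, and Such\'y~\cite{LSS} solved \textsc{Undirected Multicut} in $O(1.987^n)$ time, and Chitnis et al.~\cite{CFLMRS} solved \textsc{Undirected Multiway Cut} in $O(1.4767^n)$ time. These works left the directed problems open. Xiao~\cite{Xiao} settled one of them, with running time $O(1.9967^n)$ for \textsc{Directed Multiway Cut} and $O^*(1.9985^n)$ for its weighted version. That algorithm grows the region around one terminal and uses the fact that the region must be separated from all other terminals in both directions. An arbitrary list of pairs gives no such guarantee. Monotone local search~\cite{FGLS} is not available either, since it needs a single-exponential parameterized algorithm and \textsc{Directed Multicut} is W[1]-hard in the solution size~\cite{MR,PW}. To our knowledge, no superpolynomial improvement over exhaustive search was known for \textsc{Directed Multicut}, even in acyclic graphs.

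In October 2026, two preprints announced $2^{o(n)}$-time algorithms for \textsc{3-SAT}, refuting the Exponential Time Hypothesis (ETH)~\cite{Anthropic,OpenAI}; see also~\cite{Gaspers}. Subexponential algorithms for graph problems such as \textsc{Hamiltonicity} followed, through sparsification and short constraint encodings~\cite{KKN}. The direct encoding of \textsc{Directed Multicut} is too large for this approach. It records which sources reach each vertex, and this can take $\Theta(n^2)$ variables. None of our proofs uses these recent results.

In this paper, we solve \textsc{Vertex-Weighted Directed Multicut} in randomized time
\[
O^*\bigl(2^{\,n_0-\Omega(n_0^{1/3})}\bigr)
\]
and polynomial space (Theorem~\ref{thm:main}). The same bound holds for listing all minimal multicuts, and for their number. We then prove two limits on further progress. Some acyclic instances have $2^{n-O(n^{0.96})}$ minimal multicuts (Theorem~\ref{thm:many}), so a bound of the form $2^{n-n^{\delta}}$ with $\delta<1$ is the best possible for listing. For the decision problem, a $2^{o(n)}$-time algorithm would solve \textsc{Subgraph Isomorphism} in $2^{o(N\log N)}$ time (Theorem~\ref{thm:hard}). The ETH-based lower bound for that problem~\cite{CFGKMPS} has lost its hypothesis, but we know of no algorithm with such a running time. We do not obtain an $O^*((2-\varepsilon)^n)$-time algorithm for the decision problem, and we do not rule one out.

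The main difficulty is that the paths to be destroyed may be long, so that no small set of vertices offers a useful branching. We show that long paths can almost always be made to look short. Mark each vertex with probability about $n^{-1/3}$. For all but a $2^{-\Omega(n^{1/3})}$ fraction of the sets $S$, every connection in $G-S$ can be routed through only $O(n^{1/3})$ marked vertices, although a fixed path may contain about $n^{2/3}$ of them. This holds in every directed graph. The exceptional sets can be listed quickly. For the other sets, deciding the marked vertices last makes many deletions forced.

Several ingredients come from earlier work. Counting forced decisions in a random order is the method of Paturi, Pudl\'ak, and Zane~\cite{PPZ}. Lemma~\ref{lem:compare} is a standard comparison of two product measures along a decision tree; see~\cite{OS,DM} for closely related bounds. The new step is to derive from it an exponential tail bound for all connections from a given vertex (Lemma~\ref{lem:depth}). Our extremal construction combines amplification by read-once formulas~\cite{Valiant} with the use of convex sets of directions to make paths unique~\cite{Hesse}. Related labelings were used for multicuts by Chuzhoy and Khanna~\cite{CK}. The hardness proof uses the permutation network of Bene\v{s}~\cite{Benes}.

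\section{Preliminaries}
Logarithms are binary, and $[m]=\{1,\dots,m\}$. Paths are directed, and a single vertex counts as a path. For a directed graph $H$ and a vertex set $A$, we write $H[A]$ for the induced subgraph and $N^+(A)$ for the set of out-neighbors of vertices of $A$. A set $S\subseteq V\setminus T$ is a \emph{multicut} if $G-S$ has no path from $s_i$ to $t_i$ for any $i$. It is \emph{minimal} if no proper subset is a multicut. Costs are positive, so every minimum-cost multicut is minimal.

For vertex sets $F\subseteq V(H)$ and $O$, let $B_H(F,O)$ be the set of vertices that can be reached in $H$ from $F$ by a path whose vertices, except possibly the last, all lie in $O$. This set contains $F$ and grows with $O$. It is computed by the following \emph{exploration}. Initially the vertices of $F$ are discovered. While some discovered vertex is unqueried, take the first one in a fixed order and \emph{query} whether it lies in $O$. If it does, its out-neighbors become discovered. We use two immediate facts.

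\begin{observation}\label{obs:explore}
The exploration queries each vertex of $B_H(F,O)$ once and queries no other vertex. The answers received so far determine whether there is a next query and which vertex it concerns.
\end{observation}

\begin{observation}\label{obs:fresh}
Suppose the vertices have independent random states. A procedure reveals states one at a time, choosing the next vertex and the moment to stop from the states already revealed. Conditioned on everything it reveals, the remaining states are independent and have their original distributions.
\end{observation}

We also use Pinsker's inequality. If $\mu$ and $\nu$ are distributions on a finite set, then every event $A$ satisfies $|\mu(A)-\nu(A)|\le\sqrt{\mathrm{KL}(\mu\|\nu)/2}$, where $\mathrm{KL}(\mu\|\nu)=\sum_x\mu(x)\ln(\mu(x)/\nu(x))$. The quantity $\mathrm{KL}$ is additive over independent coordinates.

\section{The Algorithm}\label{sec:algorithm}
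The algorithm generates a list that is likely to contain every minimal multicut. Costs are used only to select the best entry. We first simplify the instance and describe the framework. We then prove the probabilistic estimate behind the algorithm, and finally present and analyze its three branching rules.

\subsection{Preprocessing}
The following two rules are applied once, in this order.

\begin{reduction}\label{r:reject}
If $G[T]$ contains a path from $s_i$ to $t_i$ for some $i$, report that there is no multicut.
\end{reduction}

\begin{reduction}\label{r:normal}
Write $u\leadsto v$ if $G$ has a path from $u$ to $v$ all of whose internal vertices are terminals. Replace $G$ by the graph $D$ on $V\setminus T$ with an arc $u\to v$ whenever $u\ne v$ and $u\leadsto v$. Call a pair $(a,b)$ of vertices of $D$, possibly with $a=b$, \emph{forbidden} if $s_i\leadsto a$ and $b\leadsto t_i$ for some $i$.
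\end{reduction}

A \emph{forbidden path} is a path in $D$ from $a$ to $b$ for some forbidden pair $(a,b)$. A set $K\subseteq V(D)$ is \emph{feasible} if $D[K]$ has no forbidden path. We think of $K$ as the set of kept vertices. Feasibility can be tested in polynomial time, and subsets of feasible sets are feasible.

\begin{lemma}\label{lem:normal}
If Reduction Rule~\ref{r:reject} does not apply, then $S\subseteq V\setminus T$ is a multicut if and only if $V(D)\setminus S$ is feasible.
\end{lemma}
\begin{proof}
A path from $s_i$ to $t_i$ in $G-S$ contains a nonterminal. Its nonterminals, taken in order, form a forbidden path in $D-S$. Conversely, a forbidden path in $D-S$ expands, by inserting terminals only, into a walk in $G-S$ from some $s_i$ to $t_i$.
\end{proof}

It remains to list the inclusion-maximal feasible sets. The variant of the problem in which terminals may be deleted already has this form, so the algorithm covers it as well. Until the statement of Theorem~\ref{thm:main}, we write $V$ for $V(D)$ and $n$ for its size.

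\subsection{The Framework}
Let $K,X\subseteq V$, where $X$ is the set of marked vertices. A vertex is \emph{deleted} if it lies outside $K$, \emph{early} if it lies in $K\setminus X$, and \emph{late} if it lies in $K\cap X$. These are the three possible \emph{states}.

\paragraph{The layered search.}
The search from a vertex $a$ works in rounds. Each round goes as far as it can through early vertices, and the next round continues from the late vertices that were met. Formally, put $U_1=V$ and $F_1=\{a\}$, and for $i\ge1$ let
\[
Q_i=B_{D[U_i]}(F_i,K\setminus X),\qquad
U_{i+1}=U_i\setminus Q_i,\qquad
F_{i+1}=N^+(Q_i\cap K\cap X)\cap U_{i+1}.
\]
Round $i$ computes $Q_i$ by an exploration and reveals the state of each queried vertex. The sets $Q_i$ are pairwise disjoint. The set $Q_i$ is empty exactly when $F_i$ is, and then all later rounds are empty too. The \emph{depth} of the search is its number of nonempty rounds. It depends only on $a$, $K$, and $K\cap X$.

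\begin{lemma}\label{lem:route}
If the search from $a$ has depth $r$ and $D[K]$ has a path from $a$ to $b$, then $D[K]$ has such a path with at most $r$ late vertices.
\end{lemma}
\begin{proof}
Let $u\in Q_i\cap K$ and let $u\to v$ be an arc. If $v\notin U_{i+1}$, then $v$ lies in one of $Q_1,\dots,Q_i$. Otherwise $u$ cannot be early, so it is late and $v\in F_{i+1}\subseteq Q_{i+1}$. Following the given path from $a\in Q_1$, we conclude that $b\in Q_j$ for some $j\le r$.

By induction on $i$, each vertex of $Q_i$ is the end of a path from $a$ whose other vertices lie in $K$ and include at most $i-1$ late vertices. Applying this to $b\in K$ proves the lemma.
\end{proof}

Let $\rho$ be the largest power of two that is at most $n^{-1/3}/2000$, and set
\begin{equation}\label{eq:parameters}
d=2\lceil 2n^{1/3}\rceil,\qquad \tau=\frac{\rho n}{24d}.
\end{equation}
Since $4n^{1/3}\le d\le6n^{1/3}$, we have
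\begin{equation}\label{eq:tau}
\frac{n^{1/3}}{576000}\le\tau\le\frac{n^{1/3}}{192000}\le\min\Bigl\{\frac d{25},\,0.08n\Bigr\}.
\end{equation}
We assume that $n$ is large enough that $\tau\ge1$ and $1+\log n\le n^{1/3}$. Smaller instances are solved by exhaustive search. Our bounds are asymptotic, and we have not tried to optimize the constants.

Given $X$, call $K$ \emph{deep} if the search from some vertex has depth at least $2d$. Otherwise call it \emph{shallow}.

\paragraph{Algorithm 1.} (One trial)

\emph{Sample.} Put each vertex in $X$ independently with probability $\rho$. Independently, choose a uniformly random linear order $\prec$ of $V$.

\emph{Branch.} Run each of Rules~\ref{b:small}--\ref{b:shallow} below. They generate the sets with few deleted vertices, the deep sets, and some of the shallow sets, respectively.

\emph{Filter.} For each generated set $K$ that is a maximal feasible set, output $V\setminus K$.

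\subsection{The Depth of the Search}\label{sec:depth}
In this subsection $K$ is a uniformly random subset of $V$. The set $X$ is independent of $K$ and contains each vertex independently with probability $\rho$. The states are then independent, and a vertex is deleted, early, or late with probability $1/2$, $(1-\rho)/2$, or $\rho/2$. The first lemma says that a short exploration can hardly tell $K$ from $K\setminus X$.

\begin{lemma}\label{lem:compare}
For every fixed subgraph $H$ of $D$, every $F\subseteq V(H)$, and every real $m\ge1$,
\[
\Pr\bigl[\,|B_H(F,K\setminus X)|<m\le|B_H(F,K)|\,\bigr]\le\rho\sqrt m.
\]
\end{lemma}
\begin{proof}
Let $\ell=\lceil m\rceil-1$. By Observation~\ref{obs:explore}, $|B_H(F,O)|\ge m$ holds if and only if the exploration makes more than $\ell$ queries. Let $A\subseteq\{0,1\}^{\ell}$ consist of the sequences of first $\ell$ answers after which the exploration makes another query. Let $\mu_p$ be the distribution of $\ell$ independent bits, each equal to $1$ with probability $p$. If $O$ contains each vertex independently with probability $p$, then $\Pr[|B_H(F,O)|\ge m]=\mu_p(A)$.

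Since $B_H(F,K\setminus X)\subseteq B_H(F,K)$, the probability in the lemma is $\mu_{1/2}(A)-\mu_{(1-\rho)/2}(A)$. Using $\ln(1+x)\le x$, we get
\[
\mathrm{KL}\bigl(\mu_{(1-\rho)/2}\,\|\,\mu_{1/2}\bigr)
=\ell\Bigl(\frac{1-\rho}2\ln(1-\rho)+\frac{1+\rho}2\ln(1+\rho)\Bigr)\le\ell\rho^2.
\]
The lemma follows from Pinsker's inequality and $\ell\le m$.
\end{proof}

Fix a start vertex $a$ and write $q_i=|Q_i|$. Let $\hist_i$ be the record of all states revealed before round $i$. The next lemma shows that a small round is usually followed by one of less than half its size.

\begin{lemma}\label{lem:round}
For every $i\ge1$ and every real $w>0$,
\[
\Pr\bigl[\,1\le q_i\le w\text{ and }q_{i+1}\ge q_i/2\;\big|\;\hist_i\,\bigr]\le7\rho\sqrt w.
\]
\end{lemma}
\begin{proof}
The record $\hist_i$ determines $H=D[U_i]$ and $F_i$. By Observation~\ref{obs:fresh}, the states on $U_i$ still have their original distribution. Moreover,
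\[
Q_i=B_H(F_i,K\setminus X)\qquad\text{and}\qquad Q_i\cup Q_{i+1}\subseteq B_H(F_i,K).
\]
Suppose the event in the lemma occurs. The interval $(q_i,3q_i/2]$ contains a number $m=(3/2)^j$ with $j$ a positive integer. This number is at most $3w/2$, and
\[
|B_H(F_i,K\setminus X)|=q_i<m\le q_i+q_{i+1}\le|B_H(F_i,K)|.
\]
We apply Lemma~\ref{lem:compare} to each possible $m$ and add the bounds. The resulting geometric sum is at most
\[
\frac{\rho\sqrt{3w/2}}{1-\sqrt{2/3}}<7\rho\sqrt w.\qedhere
\]
\end{proof}

Large rounds use up vertices, so there are few of them. A long sequence of shrinking rounds ends in a very small round, and by Lemma~\ref{lem:round} the search is then very unlikely to recover. The following lemma combines the two effects.

\begin{lemma}\label{lem:depth}
For every $a\in V$, the search from $a$ has depth at least $d$ with probability at most $2^{1-d/25}$.
\end{lemma}
\begin{proof}
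Put $W=n^{2/3}$. Then $\rho\sqrt W\le1/2000$ and $n/W+1+\log n\le d/2$. Call a nonempty round $i$
\begin{itemize}
\item \emph{large} if $q_i>W$;
\item \emph{persistent} if $q_i\le W$ and $q_{i+1}\ge q_i/2$;
\item \emph{shrinking} if $q_i\le W$ and $q_{i+1}<q_i/2$.
\end{itemize}
Give each persistent round the weight $g_i=1+\lfloor\log(W/q_i)\rfloor$. All other rounds, including empty ones, have weight $g_i=0$.

\emph{A search of large depth has large weight.} Suppose rounds $1,\dots,d$ are nonempty. At most $n/W$ of them are large, because the sets $Q_i$ are disjoint. A shrinking round is never followed by a large one. Hence the other rounds among the first $d$ split into intervals, each consisting of zero or more shrinking rounds followed by one persistent round. There may also be one final interval that ends at round $d$ and consists of shrinking rounds only.

If an interval of $t$ rounds ends at the persistent round $i$, then $q_i\le W/2^{t-1}$, so $t\le g_i$. If the final interval has $t$ rounds, then $1\le q_d\le n/2^{t-1}$, so $t\le1+\log n$. It follows that
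\begin{equation}\label{eq:weight}
\sum_{i=1}^dg_i\ \ge\ d-\frac nW-1-\log n\ \ge\ \frac d2.
\end{equation}

\emph{Large weight is unlikely.} Let $j\ge1$ be an integer. If $g_i\ge j$, then round $i$ is persistent and $q_i\le W2^{1-j}$. By Lemma~\ref{lem:round},
\[
\Pr[g_i\ge j\mid\hist_i]\le7\rho\sqrt{W2^{1-j}}\le\frac{2^{-j/2}}{200}.
\]
Therefore
\begin{equation}\label{eq:moment}
\E\bigl[2^{g_i/4}\mid\hist_i\bigr]\le1+\frac1{200}\sum_{j\ge1}2^{-j/4}<1.027<2^{1/25}.
\end{equation}
Let $Y$ be the sum of $g_i$ over the odd indices $i\in[d]$, or the sum over the even ones. In both cases $Y$ has $d/2$ terms. The weight $g_i$ is determined by $\hist_{i+2}$. We can thus apply~\eqref{eq:moment} to the terms of $Y$ one at a time, starting with the last, and obtain $\E[2^{Y/4}]\le2^{d/50}$. Markov's inequality gives
\[
\Pr[Y\ge d/4]\le2^{d/50-d/16}\le2^{-d/25}.
\]
If the depth is at least $d$, then by~\eqref{eq:weight} one of the two sums is at least $d/4$. This proves the lemma.
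\end{proof}

\subsection{Main Steps of the Algorithm}
We now give the three rules. After each rule we determine which sets it generates and bound its work. From here on, only $X$ and $\prec$ are random.

\begin{branch}\label{b:small}
Generate every set $K$ with $|V\setminus K|<n/3$.
\end{branch}

The binary entropy of $1/3$ is below $0.92$, so Rule~\ref{b:small} generates at most $2^{0.92n}$ sets, in $O^*(2^{0.92n})$ time.

\begin{branch}\label{b:deep}
For each $a\in V$, simulate the search from $a$. At every query, branch on whether the queried vertex is kept or deleted. Abandon a branch if the search ends, or if it is about to make more than $n-d$ queries. If a branch reaches the start of round $d$ with $F_d\ne\emptyset$, stop the simulation in that branch and generate every set $K$ that agrees with its decisions.
\end{branch}

The set $X$ is known, so deciding whether a vertex is kept determines its state.

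\begin{lemma}\label{lem:deep}
Rule~\ref{b:deep} generates every deep set. In expectation it generates at most $n2^{n+1-d/25}$ sets and takes $O^*(2^{n-d/25})$ time.
\end{lemma}
\begin{proof}
Let $K$ be deep, and choose $a$ whose search has depth at least $2d$. The sets $Q_d,\dots,Q_{2d}$ are nonempty and disjoint, so fewer than $n-d$ queries are made before round $d$. The branch that agrees with $K$ therefore reaches round $d$ and generates $K$.

For each $a$, the branching tree has height at most $n-d$, so it can be traversed in $O^*(2^{n-d})$ time. A set is generated at most once for this $a$, and only if its search from $a$ has depth at least $d$. The expected number of such sets is $2^n$ times the probability bounded in Lemma~\ref{lem:depth}. Summing over $a$ gives the stated bounds.
\end{proof}

\begin{branch}\label{b:shallow}
Process the vertices of $V\setminus X$ first and those of $X$ afterwards, each group in the order $\prec$. Let $K'$ be the set of vertices kept so far, and let $v$ be the next vertex.
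\begin{enumerate}
\item If $K'\cup\{v\}$ is infeasible, delete $v$ without branching. We call $v$ \emph{forced}.
\item Otherwise branch on whether $v$ is kept or deleted.
\end{enumerate}
Abandon a branch that is about to make more than $n-\tau$ branching decisions. When all vertices have been processed, generate $K'$.
\end{branch}

The branching tree has at most $2^{n-\tau}$ leaves. Thus Rule~\ref{b:shallow} generates at most $2^{n-\tau}$ sets, in $O^*(2^{n-\tau})$ time.

\begin{lemma}\label{lem:shallow}
Let $K$ be a maximal feasible set with $|V\setminus K|\ge n/3$. Condition on any value of $K\cap X$ for which $K$ is shallow. Then Rule~\ref{b:shallow} generates $K$ with probability at least $1/n$.
\end{lemma}
\begin{proof}
Ignore the limit on branching decisions for the moment. Subsets of $K$ are feasible, so no vertex of $K$ is forced as long as the decisions agree with $K$. Hence one branch leads to $K$. Let $f$ be the number of forced vertices on it. This branch makes $n-f$ branching decisions, so $K$ is generated whenever $f\ge\tau$.

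Let $v\in V\setminus K$. By maximality, $D[K\cup\{v\}]$ has a forbidden path, and this path contains $v$. Removing $v$ leaves at most two paths in $D[K]$. Since $K$ is shallow, Lemma~\ref{lem:route} lets us replace each of them by a path in $D[K]$ with the same ends and at most $2d-1$ late vertices. Let $Z_v\subseteq K$ be the vertex set of the replacement paths. Then $Z_v\cup\{v\}$ is infeasible, since it contains a walk joining a forbidden pair, and $|Z_v\cap X|\le4d-2$. We choose $Z_v$ as a function of $v$, $K$, and $K\cap X$ only.

Suppose $v\in X$ and $v$ follows all of $Z_v\cap X$ in the order $\prec$. Then all of $Z_v$ is processed before $v$, so $v$ is forced. The two conditions are independent of each other, and the conditioning affects neither the event $v\in X$ nor the order. They hold together with probability at least $\rho/(4d)$. Consequently,
\[
\E[f]\ge\frac n3\cdot\frac{\rho}{4d}=2\tau.
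\]
Since $f\le n$, we also have $\E[f]\le\tau+n\Pr[f\ge\tau]$. Thus $\Pr[f\ge\tau]\ge\tau/n\ge1/n$.
\end{proof}

\subsection{The Correctness and Running Time}

\begin{lemma}\label{lem:trial}
One trial of Algorithm~1 outputs only minimal multicuts, and it outputs each of them with probability at least $1/n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:normal}, the minimal multicuts are the complements of the maximal feasible sets. This proves the first claim. Fix a maximal feasible set $K$. If $|V\setminus K|<n/3$, then Rule~\ref{b:small} generates it. Otherwise condition on $K\cap X$, which determines whether $K$ is deep. If it is deep, Lemma~\ref{lem:deep} applies, and if it is shallow, Lemma~\ref{lem:shallow} applies.
\end{proof}

By~\eqref{eq:tau}, the expected number of sets generated in one trial is at most
\[
2^{0.92n}+n2^{n+1-d/25}+2^{n-\tau}\le(2n+2)2^{n-\tau},
\]
and the expected time is $O^*(2^{n-\tau})$. Together with Lemma~\ref{lem:trial}, this shows that there are at most $n(2n+2)2^{n-\tau}$ minimal multicuts.

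We run $2n^2$ independent trials. The probability that some minimal multicut is never output is at most $2^n(1-1/n)^{2n^2}\le2^ne^{-2n}\le1/6$. We stop the computation if it exceeds six times the bound on its expected running time, which also happens with probability at most $1/6$. All branching trees are traversed depth first, so polynomial space suffices. For the optimization problem we store only the cheapest multicut seen so far.

The graph $D$ has $n_0$ vertices, and $10^{-6}<1/576000$. Returning to the notation of the input instance, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $\gamma=10^{-6}$. An instance of \textsc{Vertex-Weighted Directed Multicut} with $n_0$ nonterminals has $O(2^{n_0-\gamma n_0^{1/3}})$ minimal multicuts. A randomized algorithm lists all of them, possibly with repetitions, with probability at least $2/3$, in
\[
O^*\bigl(2^{\,n_0-\gamma n_0^{1/3}}\bigr)
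\]
time and polynomial space. In particular, \textsc{Vertex-Weighted Directed Multicut} can be solved within these bounds with one-sided error.
\end{theorem}

\section{Limits on Further Improvement}
We first show that the number of minimal multicuts is not bounded by $(2-\varepsilon)^n$, or even by $2^{n-n^{0.97}}$. We then turn to the decision problem.

\subsection{Instances with Many Minimal Multicuts}\label{sec:many}
We build a small network whose connectivity is sensitive to single vertices, and overlay many copies of it. For most vertex sets, every vertex will then be decisive in some copy. There will be far fewer copies than vertices, so the copies that remain connected can be cut with few additional vertices.

A \emph{network} is a directed graph on $[\sigma]$ in which every arc $i\to j$ has $i<j$, together with a set of entries and a set of exits. A vertex set $K$ \emph{connects} the network if it contains a path from an entry to an exit. A vertex $v$ is \emph{pivotal} for $K$ if $K\cup\{v\}$ connects the network and $K\setminus\{v\}$ does not. This does not depend on whether $v\in K$.

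\begin{lemma}\label{lem:network}
Let $r\ge1$ be an integer and $h=2^r$. There is a network with $\sigma=h^4$ vertices in which each vertex is pivotal for a uniformly random set with probability at least $h^{-3}$.
\end{lemma}
\begin{proof}
Let $H_0$ be a single vertex that is both an entry and an exit. Let $p_j$ be the probability that a uniformly random set connects $H_j$, and put $\beta_j=\max\{p_j,1-p_j\}$. We form $H_{j+1}$ from two disjoint copies of $H_j$, numbering the first copy before the second.

If $p_j\ge1/2$, we put the copies in series. That is, we add all arcs from the exits of the first copy to the entries of the second, and we retain the entries of the first and the exits of the second. If $p_j<1/2$, we put them in parallel, adding no arcs and retaining all entries and exits.

In the series case $p_{j+1}=\beta_j^2$, and in the parallel case $1-p_{j+1}=\beta_j^2$. Hence $\beta_{j+1}=\max\{\beta_j^2,1-\beta_j^2\}$. A vertex is pivotal in $H_{j+1}$ exactly when it is pivotal in its own copy and the other copy is connected (in series) or not connected (in parallel). The second condition is independent of the first and has probability $\beta_j$. Thus each vertex of $H_{4r}$ is pivotal with probability $\beta_0\beta_1\cdots\beta_{4r-1}$.

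We claim that $\beta_j\beta_{j+1}\ge2^{-3/2}$. If $\beta_j\ge2^{-1/2}$, the product is $\beta_j^3$ and the claim holds. Otherwise the product is $\beta_j(1-\beta_j^2)$. The function $x(1-x^2)$ is concave on $[1/2,2^{-1/2}]$, and its values at the ends are $3/8$ and $2^{-3/2}$, so the claim holds again. Grouping the $4r$ factors in pairs gives the bound $2^{-3r}=h^{-3}$.
\end{proof}

\paragraph{The construction.}
Let $H$ be the network of Lemma~\ref{lem:network}. Set
\[
\Delta=16rh^3,\qquad \Gamma=\mathbb Z_{\sigma\Delta}\times\mathbb Z_{\sigma\Delta^2},\qquad u_\alpha=(\alpha,\alpha^2)\in\Gamma\quad(0\le\alpha<\Delta).
\]
The set of \emph{main vertices} is $A=[\sigma]\times\Gamma$. For each $\lambda=(y,\alpha)$ with $y\in\Gamma$ and $0\le\alpha<\Delta$, we add a copy $H_\lambda$ of $H$, in which vertex $i$ is placed at $(i,y+iu_\alpha)$. We call $\alpha$ the \emph{direction} of the copy. For each direction, the copies with that direction partition $A$.

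Each copy also receives three new vertices: a terminal pair $(s_\lambda,t_\lambda)$ and a nonterminal \emph{gate} $z_\lambda$. We add the arc $s_\lambda\to z_\lambda$, arcs from $z_\lambda$ to the entries of $H_\lambda$, and arcs from the exits of $H_\lambda$ to $t_\lambda$. Every arc between main vertices increases the first coordinate, so the graph is acyclic.

\begin{lemma}\label{lem:copies}
Two distinct copies share at most one vertex. The main vertices of any path from $s_\lambda$ to $t_\lambda$ form a path of $H_\lambda$ from an entry to an exit.
\end{lemma}
\begin{proof}
Suppose copies with directions $\alpha$ and $\alpha'$ share vertices with first coordinates $i<j$. Then $(j-i)\alpha\equiv(j-i)\alpha'\pmod{\sigma\Delta}$. Both sides lie in $[0,\sigma\Delta)$, so $\alpha=\alpha'$ and the copies are equal.

Now let $\lambda=(y,\alpha)$ and take a path from $s_\lambda$ to $t_\lambda$. Its main vertices form a path from an entry $(i,y+iu_\alpha)$ to an exit $(j,y+ju_\alpha)$. For each arc $e$ of this subpath, let $\delta_e>0$ be its increase in the first coordinate, and let $\alpha_e$ be the direction of a copy containing it. Then
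\[
\sum_e\delta_e=j-i,\qquad \sum_e\delta_e\alpha_e=(j-i)\alpha,\qquad \sum_e\delta_e\alpha_e^2=(j-i)\alpha^2.
\]
The last two equations hold modulo $\sigma\Delta$ and $\sigma\Delta^2$ by construction. They hold over the integers because both sides are nonnegative and smaller than the modulus. Combining the three equations gives $\sum_e\delta_e(\alpha_e-\alpha)^2=0$. Thus every arc lies in a copy with direction $\alpha$. These copies are disjoint, so every arc lies in $H_\lambda$.
\end{proof}

For $K\subseteq A$, define
\[
S(K)=(A\setminus K)\cup\{z_\lambda: K\text{ connects }H_\lambda\}.
\]
Different sets $K$ give different sets $S(K)$, and each $S(K)$ is a multicut by Lemma~\ref{lem:copies}.

\begin{lemma}\label{lem:minimal}
If $r$ is sufficiently large, then $S(K)$ is minimal for at least half of the sets $K\subseteq A$.
\end{lemma}
\begin{proof}
Suppose every main vertex is pivotal for $K$ in some copy. Restoring a deleted gate $z_\lambda$ creates a path from $s_\lambda$ to $t_\lambda$. If $v\in A\setminus K$ is pivotal in $H_\lambda$, then $K$ does not connect $H_\lambda$, so $z_\lambda\notin S(K)$. Restoring $v$ therefore also creates a path from $s_\lambda$ to $t_\lambda$. Hence $S(K)$ is minimal.

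Now choose $K$ uniformly at random. A main vertex $v$ lies in $\Delta$ copies, and by Lemma~\ref{lem:copies} they are disjoint apart from $v$. The events that $v$ is pivotal in these copies are therefore independent. The probability that none occurs is at most $(1-h^{-3})^\Delta\le e^{-16r}$. There are $|A|=\sigma^3\Delta^3=(16r)^32^{21r}$ main vertices. Since $21\ln2<16$, we have $|A|e^{-16r}\le1/2$ for large $r$.
\end{proof}

The number of copies is $M=\Delta|\Gamma|=(16r)^4h^{20}$. The graph has $n=|A|+3M\ge h^{21}$ vertices, so $M=O(n^{0.96})$. Lemma~\ref{lem:minimal} gives at least $2^{|A|-1}=2^{n-3M-1}$ minimal multicuts. We have proved the following.

\begin{theorem}\label{thm:many}
For infinitely many $n$, there is an acyclic instance of \textsc{Directed Multicut} with $n$ vertices, terminals included, that has at least $2^{n-O(n^{0.96})}$ minimal multicuts.
\end{theorem}

Every minimal multicut is the unique optimum for some costs: give its vertices cost $1$ and all other nonterminals cost $n+1$. Theorem~\ref{thm:many} therefore applies to every algorithm that, like ours, lists candidates for the weighted problem without looking at the costs.

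\subsection{A Reduction from Subgraph Isomorphism}\label{sec:hard}
In \textsc{Subgraph Isomorphism}, we are given undirected graphs $P$ and $R$ and ask whether $R$ has a subgraph isomorphic to $P$. We reject if $P$ has more vertices than $R$. Otherwise we add isolated vertices until both graphs have vertex set $[N]$, where $N\ge2$ is a power of two. This preserves the answer and at most doubles the size of $R$. The question is now whether some permutation $\pi$ of $[N]$ maps every edge of $P$ to an edge of $R$.

We use the Bene\v{s} network~\cite{Benes} in the following form. In polynomial time one can construct transpositions $\theta_1,\dots,\theta_m$ of $[N]$, with $m\le N\log N$, such that every permutation of $[N]$ equals
\[
\pi_{\mathbf b}=\theta_m^{b_m}\circ\cdots\circ\theta_1^{b_1}
\]
for some $\mathbf b\in\{0,1\}^m$. A multicut will select $\mathbf b$. A path will pass through the network, cross a non-edge of $R$, and return through a mirror image of the network.

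\paragraph{The construction.}
For each $j\in[m]$, each $b\in\{0,1\}$, and each of the two points $x$ moved by $\theta_j$, create a nonterminal $v_{j,b,x}$ and its \emph{mirror} $\bar v_{j,b,x}$. The vertex $v_{j,b,x}$ has \emph{input} $x$ and \emph{output} $\theta_j^b(x)$. It is \emph{initial} if no earlier transposition moves its input, and \emph{final} if no later transposition moves its output. Let $C_{j,b}$ be the set of the four nonterminals with indices $j$ and $b$. Order the nonterminals by listing the vertices $v_{j,b,x}$ by increasing $j$ and then the mirrors by decreasing $j$, breaking ties arbitrarily. We add the following arcs and terminals.
\begin{enumerate}
\item Suppose $v=v_{j,b,x}$ has output $y$, and $j'$ is the first index after $j$ whose transposition moves $y$. For both vertices $v'=v_{j',b',y}$, add the arcs $v\to v'$ and $\bar v'\to\bar v$.
\item If $v$ and $v'$ are final and their outputs are distinct and nonadjacent in $R$, add the arc $v\to\bar v'$.
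\item For each $x\in[N]$, create a terminal pair $(s_x,t_x)$. Add $s_x\to v$ for each initial vertex $v$ with input $x$. Add $\bar v\to t_x$ for each initial vertex $v$ whose input is adjacent to $x$ in $P$.
\item For each $j$, join every vertex of $C_{j,0}$ to every vertex of $C_{j,1}$ by an arc directed forward in the order. For each $b\in\{0,1\}$, create a terminal pair $(s_{j,b},t_{j,b})$, with arcs from $s_{j,b}$ to all of $C_{j,b}$ and from all of $C_{j,1-b}$ to $t_{j,b}$.
\end{enumerate}
The budget is $k=4m$. Sources have no incoming arcs, sinks have no outgoing arcs, and all other arcs go forward in the order. Hence the graph is acyclic. It has $12m+2N\le14N\log N$ vertices.

\begin{lemma}\label{lem:reduction}
The instance has a multicut of size at most $4m$ if and only if some permutation of $[N]$ maps every edge of $P$ to an edge of $R$.
\end{lemma}
\begin{proof}
Suppose a vertex of $C_{j,0}$ and a vertex of $C_{j,1}$ are both kept. The arc between them lies on a path joining one of the two pairs created for $j$ in step~4. So every multicut contains $C_{j,0}$ or $C_{j,1}$ for each $j$. A multicut of size at most $4m$ must therefore equal $S_{\mathbf b}=\bigcup_jC_{j,1-b_j}$ for some $\mathbf b\in\{0,1\}^m$.

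Fix any $\mathbf b$ and delete $S_{\mathbf b}$. Each pair of step~4 is separated, because one of its terminals becomes isolated. The arcs between nonterminals added in step~4 all disappear. The remaining arcs of step~1 partition the kept nonterminals into $2N$ paths. For each $x\in[N]$, there is a path $L_x$ from the kept initial vertex with input $x$ to the kept final vertex with output $\pi_{\mathbf b}(x)$, and there is its reversed mirror image $\bar L_x$.

The terminal $s_x$ has an arc only to the start of $L_x$. The end of $L_x$ has an arc to the start of $\bar L_{x'}$ exactly when $x\ne x'$ and $\pi_{\mathbf b}(x)\pi_{\mathbf b}(x')\notin E(R)$. The end of $\bar L_{x'}$ has an arc to $t_x$ exactly when $xx'\in E(P)$. No other arcs run between these paths. Thus $s_x$ reaches $t_x$ if and only if $\pi_{\mathbf b}$ maps some edge of $P$ at $x$ to a non-edge of $R$. So $S_{\mathbf b}$ is a multicut exactly when $\pi_{\mathbf b}$ maps every edge of $P$ to an edge of $R$. Every permutation has the form $\pi_{\mathbf b}$, and the lemma follows.
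\end{proof}

\begin{theorem}\label{thm:hard}
\textsc{Subgraph Isomorphism} on graphs with at most $N$ vertices reduces in polynomial time to \textsc{Directed Multicut} on an acyclic graph with $O(N\log N)$ vertices and pairwise disjoint terminal pairs. Hence a $2^{o(n)}$-time algorithm for \textsc{Directed Multicut} would solve \textsc{Subgraph Isomorphism} in $2^{o(N\log N)}$ time.
\end{theorem}

\section{Conclusion and Discussion}
We have improved on exhaustive search for \textsc{Directed Multicut} by a factor of $2^{\Omega(n^{1/3})}$, with no restriction on the graph, the pairs, or the costs. The key estimate, Lemma~\ref{lem:depth}, does not mention terminals. It concerns only reachability in a random induced subgraph, so it may be useful for other deletion problems whose obstructions are long paths.

Three questions remain open. The first is whether the decision problem can be solved in $O^*((2-\varepsilon)^n)$ time. By Theorem~\ref{thm:many}, such an algorithm cannot examine all minimal multicuts. By Theorem~\ref{thm:hard}, bringing the base arbitrarily close to $1$ would require a corresponding advance for \textsc{Subgraph Isomorphism}. The second is the correct exponent in the maximum number of minimal multicuts, which we have placed between $1/3$ and $0.96$. The third is whether the algorithm can be derandomized. Our proof of Lemma~\ref{lem:depth} uses the full independence of the marks.

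\end{document}
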